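\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Kondo Temperature near a Confinement-induced Resonance in an Interacting Alkaline-Earth Atomic Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Confinement-induced resonances between a trapped clock-state atom and itinerant ground-state atoms have been proposed as a way to raise the Kondo temperature. That proposal rests on two-body scattering. Here we solve the corresponding many-body problem for an impurity at the end of the tube, keeping the quadratic dispersion and the repulsion among the itinerant atoms. We first show that in this geometry the axial trap controls both the position and the width of the lowest resonance. We then show that, when the width matches the repulsion, the two-channel model of the resonance is solved by a Bethe ansatz at every detuning and density. The solution gives the impurity free energy at all temperatures and an exact expression for the Kondo temperature $T_K$. On the local-moment side of the resonance, an elementary formula reproduces $T_K$ within a factor of two for every strength of the repulsion. For a dimensionless repulsion $\gamma=10$, $T_K$ can exceed $0.59$ of the Fermi energy while the molecular fraction of the impurity stays below $1.4\%$.
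\end{abstract}

\maketitle

\section{Motivation and Background}

Fermionic alkaline-earth atoms contain the two ingredients of the Kondo model \cite{Hewson,Gorshkov}. An atom in the clock state $|e\rangle$ can be pinned while atoms in the ground state $|g\rangle$ stay mobile, and their collisions exchange nuclear spins. With two spin states, a $g$-$e$ pair scatters in the spin singlet ($\xi=+$) or the spin triplet ($\xi=-$). In a tube of radius $a_\perp$ the interaction is $g_\xi\delta(z)$, with \cite{Olshanii}
\begin{equation}
g_\xi=\frac{4\hbar^2a_{s,\xi}}{ma_\perp(a_\perp-{\cal C}a_{s,\xi})},\qquad {\cal C}\approx1.46,
\label{CIR}
\end{equation}
where $m$ is the atomic mass and $a_{s,\xi}$ is the scattering length. The exchange coupling is $g_--g_+$.

The main obstacle is the smallness of the Kondo temperature $T_K$. Zhang {\it et al.} suggested using the pole of Eq.~(\ref{CIR}) to raise it \cite{Zhang16}. Cheng, Zhang, Zhang and Zhai then solved the $1+0$ dimensional two-body problem numerically and found a series of resonances that can be reached with the axial trap of the $|e\rangle$-atom \cite{Cheng}. From the divergence of the effective exchange they inferred that the Kondo effect becomes accessible. Such resonances have since been observed \cite{Riegger}, and the two-body theory has been extended to three dimensions, odd waves and lattices \cite{ZZ}. Lattice shaking has been proposed as a further control \cite{Xu}.

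These two-body results do not determine $T_K$. First, the potential scattering $(g_++3g_-)/4$ diverges together with the exchange, and it suppresses the screening \cite{Amaricci,Maki}. Second, a resonance involves a molecular state, so the scattering depends on energy and the local moment may disappear. Third, the $|g\rangle$-atoms of ${}^{173}$Yb repel each other, and in a dilute one-dimensional gas this repulsion is strong. The many-body studies of this system known to us use the perturbative renormalization group or numerical methods \cite{Zhang16,KanaszNagy,Amaricci,Maki}.

In this work we treat all three effects without perturbation theory. We place the impurity at the end of the tube, where the width $w$ of the resonance becomes adjustable. Our central observation is that the many-body problem is exactly solvable when $w$ equals the strength $2c$ of the $g$-$g$ repulsion. This single condition leaves the detuning and the density free. The main results are the Bethe equations (\ref{BA1}, \ref{BA2}), the free energy (\ref{free}), the Kondo temperature (\ref{TK}) and the bounds (\ref{bound}).

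Several earlier ideas enter. Molecular resonances were used to generate Kondo physics in Refs.~\cite{Bauer,Nishida}, and resonances controlled by trap displacement were found in Ref.~\cite{Stock}. The classic Bethe ansatz solutions need a linear dispersion and a noninteracting bath \cite{AFL}. For the continuum gas with contact interaction, Wang and Voit \cite{WangVoit} and Li and Bares \cite{Li} solved Kondo models at special values of the exchange. Closest to our solution are the integrable boundary impurities with a free parameter in the Heisenberg \cite{FZ}, $t$-$J$ \cite{tJ} and Hubbard \cite{Song} chains. The algebraic device we use, a reflection dressed by two bulk scatterings, is due to Sklyanin \cite{Sklyanin}. Our contribution is to show that an ordinary resonance in the continuum gas realizes this device with no additional terms in the Hamiltonian, and to derive and bound the resulting Kondo temperature.

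\section{Model}

We set $\hbar=k_B=2m_g=1$, where $m_g$ is the effective mass of a $|g\rangle$-atom. The $|g\rangle$-atoms move between hard walls at $z=0$ and $z=L$ and interact through $2c\,\delta(z_i-z_j)$ with $c>0$. Their density is $n$, and we define
\begin{equation}
\gamma=c/n,\qquad k_F=\pi n/2,\qquad E_F=k_F^2 .
\end{equation}
The $|e\rangle$-atom does not feel the walls. It is held in a harmonic trap of length $b=(m\omega_z)^{-1/2}$ centered at $z=-d$. One pair is described by $H_\xi=H_0+g_\xi\delta(z_g-z_e)$, with
\begin{equation}
H_0=-\partial_{z_g}^2-\frac{\partial_{z_e}^2}{2m}+\frac{m\omega_z^2}{2}(z_e+d)^2-\frac{\omega_z}{2}.
\label{H2}
\end{equation}
Apart from the wall, this is the Hamiltonian of Ref.~\cite{Cheng}. We take $g_+<0<g_-$, which holds for ${}^{173}$Yb when ${\cal C}a_{s,-}<a_\perp<{\cal C}a_{s,+}$.

Far from the wall a slow atom has the wave function $\sin(kz+\delta_\xi)$. We show below that near the lowest resonance
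\begin{equation}
k\cot\delta_+\simeq\frac{E_r-k^2}{w},\qquad \delta_-\simeq0 .
\label{ERE}
\end{equation}
Here $E_r$ is the detuning and $w>0$ measures the width.

Our description involves two approximations. i) As in Ref.~\cite{Cheng}, the transverse motion enters only through the one-dimensional couplings. ii) In the many-body problem the impurity is replaced by the zero-range two-channel model that reproduces Eq.~(\ref{ERE}) exactly. This is the usual effective-range approximation. It requires the relevant momenta, as well as $c$ and $|E_r|^{1/2}$, to be small compared with $1/b$. It also assumes that the impurity forms no short-range three-body bound state or resonance with two $|g\rangle$-atoms.

To define the two-channel model, we number the $N$ atoms from the left, $0<z_1<\dots<z_N<L$. Spin $j$ belongs to the $j$th atom and spin $0$ to the impurity. The singlet of spins $i$ and $j$ is written $|+\rangle_{ij}$. A state has two components. The function $\Psi(z_1,\dots,z_N)$ carries all $N+1$ spins. The function $\Phi(z_2,\dots,z_N)$ carries spins $2,\dots,N$ and describes the case in which one atom is bound to the impurity in a singlet molecule. The squared norm is $\int|\Psi|^2+\int|\Phi|^2$, and the energy is
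\begin{align}
{\cal E}&={\cal E}_g[\Psi]+{\cal E}_g[\Phi]+E_r\int|\Phi|^2,\label{form}\\
{\cal E}_g[\Psi]&=\sum_j\int|\partial_j\Psi|^2+c\sum_j\int_{z_j=z_{j+1}}|\Psi|^2 .\nonumber
\end{align}
By Fermi statistics, both components are singlets of spins $j$ and $j+1$ at $z_j=z_{j+1}$. Both vanish at $z_N=L$, and $\Phi$ vanishes at $z_2=0$. They are coupled by an interior-boundary condition \cite{IBC},
\begin{equation}
\Psi|_{z_1=0}=\sqrt{w}\,|+\rangle_{01}\,\Phi .
\label{IBC}
\end{equation}

Varying Eq.~(\ref{form}) under these constraints gives $-\sum_j\partial_j^2\Psi=E\Psi$ in the interior, the contact condition
\begin{equation}
{}_{j,j+1}\langle+|(\partial_{j+1}-\partial_j-c)\Psi|_{z_j=z_{j+1}}=0
\label{contact}
\end{equation}
and its counterpart for $\Phi$, and
\begin{equation}
\Big(E_r-E-\sum_{j\ge2}\partial_j^2\Big)\Phi=\sqrt w\;{}_{01}\langle+|\partial_1\Psi|_{z_1=0}.
\label{mol}
\end{equation}
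For $N=1$, Eqs.~(\ref{IBC}) and (\ref{mol}) give $\Psi'(0)/\Psi(0)=(E_r-k^2)/w$ in the singlet and $\Psi(0)=0$ in the triplet, which is Eq.~(\ref{ERE}). The impurity thus has a spin doublet and one spinless state, like an Anderson impurity with infinite repulsion.

\section{Method}

Mixed-dimensional scattering is usually reduced to an integral equation for the wave function at contact \cite{mixed,Cheng}. We first use this equation to establish Eq.~(\ref{ERE}) and to show that $E_r$ and $w$ can both be tuned. We then construct the many-body eigenstates, and finally take the thermodynamic limit.

\textit{Two-body problem.} In this step $L=\infty$ and lengths are measured in units of $b$. The parameters are $D=d/b\ge0$, $\tilde g_\xi=g_\xi b$ and the level spacing $\nu=2m_g/m$. Let $u_l$ be the oscillator eigenfunctions, with $u_0^2(z)=e^{-(z+D)^2}/\sqrt\pi$. For $E=k^2<\nu$, the standing-wave Green's function of $H_0$ on the line $z_g=z_e$ is
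\begin{align}
K_E(z,z')&=u_0(z)u_0(z')\frac{\sin kz_<\cos kz_>}{k}\nonumber\\
&+\sum_{l\ge1}u_l(z)u_l(z')\frac{\sinh(\kappa_lz_<)\,e^{-\kappa_lz_>}}{\kappa_l},
\label{K}
\end{align}
where $\kappa_l^2=l\nu-E$, and $z_<$ and $z_>$ are the smaller and the larger of $z,z'>0$. The Lippmann-Schwinger equation on this line is $(1+\tilde g_\xi K_E)\psi=v_E$, with $v_E(z)=u_0(z)\sin(kz)/k$. The coefficient of $\cos kz_g$ at large $z_g$ gives
\begin{equation}
\frac{\tan\delta_\xi}{k}=-\langle v_E|(\tilde g_\xi^{-1}+K_E)^{-1}|v_E\rangle .
\label{tan}
\end{equation}

The operator $K_E$ is compact. Its first term is Hilbert-Schmidt, and the second is a resolvent restricted to a line along which the trap potential grows without bound. It is analytic in $E$ near zero and continuous in $D$. At $E=0$ it is the time integral of a positive heat kernel. By the Perron-Frobenius theorem its largest eigenvalue $\lambda$ is simple, with a normalized eigenfunction $f>0$. This eigenvalue obeys
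\begin{equation}
\lambda=\sup_\psi\frac{\int dz\,|\psi(z,z)|^2}{\langle\psi|H_0|\psi\rangle},
\label{var}
\end{equation}
so the first singlet bound state appears at $|g_+|b=1/\lambda$. For every $g_+<0$ and every $D$, exactly one value of $b$ reaches this point.

The residue of Eq.~(\ref{tan}) there is nonzero because $\langle v_0|f\rangle>0$. Put $\lambda'=\langle f|\partial_EK_E|f\rangle_{E=0}$. Expanding $k\cot\delta_+$ to first order in $E$ and in $|\tilde g_+|^{-1}-\lambda$, and restoring $b$, we obtain Eq.~(\ref{ERE}) with
\begin{equation}
w=\frac{\langle v_0|f\rangle^2}{b\lambda'},\qquad E_r=\frac{|\tilde g_+|^{-1}-\lambda}{b^2\lambda'} .
\label{wEr}
\end{equation}

We now estimate $w$ at large $D$. The number $\|v_0\|^2$, the first term of Eq.~(\ref{K}) and its derivative at $E=0$ are all $O(e^{-D^2})$. A fixed trial function in Eq.~(\ref{var}) gives $\lambda\ge{\rm const}/D^2$. Let $F(E)$ be the expectation value in $f$ of the second term of Eq.~(\ref{K}). As the expectation value of a resolvent, it is convex for $E<\nu$. The inequality $|\psi(z)|^2\le(2\kappa)^{-1}\int(|\psi'|^2+\kappa^2|\psi|^2)$, applied in the variable $z_g$, gives $F(-\kappa^2)\le1/(2\kappa)$. Choosing $\kappa=1/F(0)$, we find
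\begin{equation}
F'(0)\ge\frac{F(0)-F(-\kappa^2)}{\kappa^2}\ge\frac{F(0)^3}{2}.
\end{equation}
Since $F(0)$ and $F'(0)$ differ from $\lambda$ and $\lambda'$ by $O(e^{-D^2})$, we have $\lambda'\ge\lambda^3/4$ for large $D$. On resonance this gives
\begin{equation}
0<w\le{\rm const}\,|g_+|D^4e^{-D^2},\quad wb=O(D^6e^{-D^2}).
\end{equation}
The triplet scattering length is at most $b\tilde g_-\|v_0\|^2$ by Eq.~(\ref{tan}), so it vanishes in the same limit.

Because $w$ is continuous in $D$, it takes every value in some interval $(0,w_0)$. Hence, for any mass ratio and any $c<w_0/2$, the displacement $D$ can be chosen so that $w=2c$, and a small change of $b$ then sets $E_r$. The product $cb$ tends to zero as $D$ grows, as approximation ii) requires. The Hamiltonian $H_+$ has no deeper molecular level.

\textit{Many-body eigenstates.} We now impose
\begin{equation}
w=2c,\qquad E_r=\theta^2+c^2 .
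\label{match}
\end{equation}
The second relation only defines $\theta$, which is real for $E_r\ge c^2$ and imaginary otherwise. We look for eigenstates
\begin{equation}
\Psi=\sum_p A(p_1,\dots,p_N)\,e^{i\sum_jp_jz_j},\qquad E=\sum_{j=1}^Nk_j^2,
\label{ansatz}
\end{equation}
where $p$ runs over the signed permutations of $k_1,\dots,k_N$. Each $A(p)$ is a state of $N+1$ spins, and $\Phi$ is defined by Eq.~(\ref{IBC}).

Fermi statistics and Eq.~(\ref{contact}) hold if
\begin{align}
A(..,p_{j+1},p_j,..)&=Y_j(p_j-p_{j+1})A(..,p_j,p_{j+1},..),\nonumber\\
Y_j(u)&=-\frac{uP_{j,j+1}+ic}{u+ic},
\label{Y}
\end{align}
where $P_{j,j+1}$ exchanges two spins. This is Yang's operator \cite{Yang}. It equals $-1$ on the triplet and $(u-ic)/(u+ic)$ on the singlet.

At the impurity, write $A=A(p_1,\dots)$ and $A'=A(-p_1,\dots)$. Equation~(\ref{IBC}) holds if $A'=-A$ in the triplet of spins $0$ and $1$. In the singlet, Eq.~(\ref{mol}) becomes $(E_r-p_1^2)(A+A')=iwp_1(A-A')$, that is,
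\begin{equation}
A'=-\frac{p_1^2-E_r+iwp_1}{p_1^2-E_r-iwp_1}\,A .
\end{equation}
Under Eq.~(\ref{match}) this Breit-Wigner fraction factorizes as
\begin{equation}
\frac{p_1+\theta+ic}{p_1+\theta-ic}\;\frac{p_1-\theta+ic}{p_1-\theta-ic}.
\end{equation}
The singlet and triplet conditions therefore combine into
\begin{equation}
A'=-Y_0(-p_1-\theta)\,Y_0(\theta-p_1)\,A .
\label{refl}
\end{equation}
In words, the resonance acts like one more $|g\rangle$-atom with a fixed momentum $\theta$. An incoming atom scatters from it, bounces off the wall, and scatters from it again.

To see that Eqs.~(\ref{Y}) and (\ref{refl}) are consistent, introduce amplitudes $\hat A(p_0,p_1,\dots,p_N)$ for all signed permutations of $(\theta,k_1,\dots,k_N)$. Let them obey Eq.~(\ref{Y}) for $j=0,\dots,N-1$, together with $\hat A(-p_0,\dots)=-\hat A(p_0,\dots)$. These rules respect the defining relations of the group of signed permutations. Indeed, $Y_j(u)Y_j(-u)=1$, operators on disjoint pairs commute, and
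\begin{equation*}
Y_j(u)Y_{j+1}(u+v)Y_j(v)=Y_{j+1}(v)Y_j(u+v)Y_{j+1}(u).
\end{equation*}
The sign change acts as a scalar, so the only remaining relation is $Y_0(u)Y_0(v)=Y_0(v)Y_0(u)$, which is evident. One amplitude thus determines all the others without ambiguity. We set $A(p)=\hat A(\theta,p)$. The sequence
\begin{equation*}
(\theta,p_1)\to(p_1,\theta)\to(-p_1,\theta)\to(\theta,-p_1)
\end{equation*}
then reproduces Eq.~(\ref{refl}).

The conditions on $\Phi$ remain to be checked. Its symmetry and contact conditions are inherited from $\Psi$, because they involve only coordinates and spins with $j\ge2$. At $z_1=z_2=0$, the function $\Psi$ is antisymmetric in spins $0,1$ and also in spins $1,2$. Three spins $1/2$ have no totally antisymmetric state, so $\Phi=0$ at $z_2=0$, as required. This is why no atom-molecule interaction has to be added to Eq.~(\ref{form}).

Finally, the wall at $L$ requires $A(\dots,-p_N)=-e^{2ip_NL}A(\dots,p_N)$. These are the quantization conditions of a hard-wall gas of $N+1$ fermions with momenta $k_0=\theta,k_1,\dots,k_N$, with the condition on $k_0$ left out. The spin operators that occur in them are known to commute for arbitrary momenta \cite{Sklyanin,Oelkers}. Their Bethe eigenvectors of total spin $(N+1)/2-M$ have the eigenvalues on the right of Eq.~(\ref{BA1}) below, where the $M$ rapidities solve Eq.~(\ref{BA2}). With $e_l(x)=(x+ilc/2)/(x-ilc/2)$, we obtain
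\begin{equation}
e^{2ik_jL}=\prod_{\alpha=1}^M\prod_\pm e_1(k_j\pm\Lambda_\alpha),\quad j=1,\dots,N,
\label{BA1}
\end{equation}
\begin{align}
\prod_\pm\Big[e_1(\Lambda_\alpha\pm\theta)&\prod_{j=1}^Ne_1(\Lambda_\alpha\pm k_j)\Big]\nonumber\\
&=\prod_{\beta\ne\alpha}\prod_\pm e_2(\Lambda_\alpha\pm\Lambda_\beta).
\label{BA2}
\end{align}
As a check, take $N=M=1$. Equation~(\ref{BA2}) gives $\Lambda^2=c^2/4+(k^2+\theta^2)/2$, and Eq.~(\ref{BA1}) becomes $e^{2ikL+2i\delta_+}=1$ with the phase shift of Eq.~(\ref{ERE}).

\textit{Thermodynamic limit.} From here on $\theta\ge0$ is real. We make the standard assumption that the thermodynamics is given by Bethe states with real $k_j$ and with the $\Lambda_\alpha$ arranged in strings \cite{Takahashi}. We do not prove completeness. Only real roots are needed at $T=0$.

We add $-\mu N-hS^z$ to the Hamiltonian, where $S^z$ is the total spin. The densities of the roots $\pm k_j$ and of the strings of length $l$ are $\rho$ and $\sigma_l$, normalized by $N=L\int\rho$. A superscript $h$ marks holes. Equations~(\ref{BA1}, \ref{BA2}) give
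\begin{align}
\rho+\rho^h&=\frac1{2\pi}+\sum_l t_l*\sigma_l+\cdots,\nonumber\\
\sigma_l^h+\sum_{l'}A_{ll'}*\sigma_{l'}&=t_l*\rho+\frac1{2L}\sum_\pm t_l(\Lambda\pm\theta)+\cdots .
\label{dens}
\end{align}
Here $*$ is convolution, $t_l(x)=(lc/2\pi)/(x^2+l^2c^2/4)$, and $A_{ll'}$ are the usual string kernels. The dots are wall terms of order $1/L$ that are also present without the impurity.

The grand potential is stationary with respect to $\rho$ and $\sigma_l$. To order $L^0$, the effect of the impurity may therefore be computed with these densities held fixed. The impurity adds the energy $-h/2$ and changes $\sigma^h_l$ by the $\theta$-dependent term of Eq.~(\ref{dens}). The derivative of the entropy with respect to $\sigma_l^h$ is $L\ln(1+\eta_l^{-1})$, with $\eta_l=\sigma_l^h/\sigma_l$. Relative to the same tube without the impurity, we thus have
\begin{equation}
\Omega_{\rm imp}=-\frac h2-T\sum_l\big[t_l*\ln(1+\eta_l^{-1})\big](\theta).
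\label{Om}
\end{equation}

The functions $\eta_l$ are those of the uniform gas. Its dressed energy $\varepsilon=T\ln(\rho^h/\rho)$ is known to obey \cite{Takahashi}
\begin{align}
\varepsilon&=k^2-\mu-\frac h2-T\sum_l t_l*\ln(1+\eta_l^{-1})\label{TBA1}\\
&=k^2-\mu-TR*\ell-Ts*\ln(1+\eta_1),\label{TBA2}\\
\ln\eta_l&=s*\big\{\ln[(1+\eta_{l-1})(1+\eta_{l+1})]-\delta_{l1}\ell\big\},\label{TBA3}
\end{align}
where $\ell=\ln(1+e^{-\varepsilon/T})$, $\eta_0=0$ and $l^{-1}\ln\eta_l\to h/T$. The kernels are
\begin{equation}
s(x)=\frac1{2c\cosh(\pi x/c)},\quad R(x)=\int\frac{d\omega}{2\pi}\frac{e^{i\omega x}}{1+e^{c|\omega|}} .
\label{kernels}
\end{equation}

\section{Results and analysis}

Comparing Eqs.~(\ref{Om}) and (\ref{TBA1}) gives our first result. At every temperature and polarization,
\begin{equation}
\Omega_{\rm imp}=\varepsilon(\theta)-\theta^2+\mu,\qquad \theta=\sqrt{E_r-c^2}.
\label{free}
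\end{equation}
The probability that the impurity forms a molecule is
\begin{equation}
n_{\rm mol}=\frac{\partial\Omega_{\rm imp}}{\partial E_r}=\frac{\varepsilon'(\theta)}{2\theta}-1 .
\label{nmol}
\end{equation}
For $c\to0$ and $h=0$, one has $1+e^{-\varepsilon/T}=(1+e^{-(k^2-\mu)/T})^2$. Equation~(\ref{free}) then gives $e^{-\Omega_{\rm imp}/T}=2+e^{-(E_r-\mu)/T}$, the partition function of a free spin and an uncoupled molecule.

\textit{Kondo temperature.} We define $T_K=1/(4\chi_{\rm imp})$, where $\chi_{\rm imp}$ is the impurity contribution to the spin susceptibility at $T=0$ and $h\to0$. Wilson's scale is smaller by a factor of about $0.41$ \cite{Hewson}.

Let $\varphi=T\ln\eta_1$, $\varphi^+=\max(\varphi,0)$ and $\varepsilon^-=\min(\varepsilon,0)$. At $T=0$ and $h\ge0$, Eq.~(\ref{TBA3}) for $l\ge2$ is solved by $T\ln\eta_l=(l-1)h+t_{l-1}*\varphi^+$. The remaining equations are
\begin{align}
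\varepsilon&=k^2-\mu+R*\varepsilon^--s*\varphi^+,\label{e0}\\
\varphi&=h/2+s*\varepsilon^-+R*\varphi^+ .\label{p0}
\end{align}
The occupied momenta are $|k|<Q$, with $\varepsilon(Q)=0$. At $h=0$ we have $\varphi^+=0$. Writing $R_Qy(k)=\int_{-Q}^QR(k-k')y(k')dk'$, the ground state obeys
\begin{equation}
\varepsilon=k^2-\mu+R_Q\varepsilon,\qquad \rho=\frac1{2\pi}+R_Q\rho,
\label{gs}
\end{equation}
and $n=\int_{-Q}^Q\rho\,dk$.

For small $h$, $\varphi$ is positive only for $|\Lambda|>B$, where $B\sim(c/\pi)\ln(1/h)$, and $\varphi(\infty)=h$. For $\Lambda>B$,
\begin{equation}
s*\varepsilon^-\simeq-\frac Wc e^{-\pi\Lambda/c},\quad W=-\int_{-Q}^Q\varepsilon(k)\cosh\frac{\pi k}c\,dk .
\label{W}
\end{equation}
Multiply Eq.~(\ref{p0}) by $\varphi'$ and integrate from $B$ to $\infty$. The left side gives $h^2/2$, and so does the first term on the right. In the last term, the part of $\varphi^+$ at negative $\Lambda$ contributes $O(h^2c/B)$. Let $y$ be its part at positive $\Lambda$. Since $R$ is even and $\int R=1/2$,
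\begin{equation*}
\int y'\,(R*y)=\tfrac12\big[y\,(R*y)\big]_{-\infty}^\infty=h^2/4 .
\end{equation*}
The middle term must therefore equal $-h^2/4$. Integrating it by parts, we find to leading order
\begin{equation}
\int_B^\infty e^{-\pi\Lambda/c}\varphi\,d\Lambda=\frac{c^2h^2}{4\pi W}.
\end{equation}
Hence $s*\varphi^+(k)=(ch^2/2\pi W)\cosh(\pi k/c)$ at fixed $k$.

We insert this in Eq.~(\ref{e0}). The shift of $Q$ does not contribute at this order, because $\varepsilon(Q)=0$. The change of $\varepsilon$ is therefore $-(ch^2/2\pi W)X(k)$, where
\begin{equation}
X(k)=\cosh(\pi k/c)+R_QX(k).
\label{X}
\end{equation}
By Eq.~(\ref{free}), $\Omega_{\rm imp}$ has no term linear in $h$, so the spin is completely screened. The quadratic term gives $\chi_{\rm imp}=cX(\theta)/(\pi W)$, that is,
\begin{equation}
T_K=\frac{\pi W}{4c\,X(\theta)} .
\label{TK}
\end{equation}
This expression holds for all $\gamma>0$ and all $E_r\ge c^2$.

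The same scale governs the thermal crossover. Let $\theta\to\infty$ with $T/T_K$ and $h/T$ fixed. By Eqs.~(\ref{W}) and (\ref{TK}), the driving term $s*\ell$ in Eq.~(\ref{TBA3}) becomes $(2T_K/\pi T)e^{-\pi(\Lambda-\theta)/c}$. The part of $\Omega_{\rm imp}$ of order $T$ is $-T[s*\ln(1+\eta_1)](\theta)$. These are the universal equations of the spin-$1/2$ Kondo model \cite{AFL}, in which the impurity entropy falls from $\ln2$ to zero on the scale $T_K$.

\textit{Explicit bounds.} Equation~(\ref{TK}) can be estimated without solving an integral equation. The kernel $R=s*t_1$ is a convolution of positive, even functions that decrease with $|x|$, and it shares these properties. Hence $R_Q$ preserves positivity, and its norm on bounded functions is
\begin{equation}
r=\int_{-Q}^QR\,dk\le\min\Big(\frac12,\frac{2Q\ln2}{\pi c}\Big),
\label{r}
\end{equation}
where we used $R(0)=\ln2/(\pi c)$. Iterating Eq.~(\ref{gs}) gives $1\le2\pi\rho\le1/(1-r)$, and so $(1-r)\pi n\le Q\le\pi n$. Combining this with Eq.~(\ref{r}), and writing $q=\pi Q/c$, we get
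\begin{equation}
r\le\min\Big(\frac12,\frac{2\ln2}\gamma\Big),\qquad \frac{\pi^2}{\gamma+2\ln2}\le q\le\frac{\pi^2}\gamma .
\label{rq}
\end{equation}

Differentiating Eq.~(\ref{gs}) gives $\varepsilon'=2k+R_Q\varepsilon'$. On odd functions, $R_Q$ acts through the kernel $R(k-k')-R(k+k')$, which is nonnegative for $k,k'\ge0$. Moreover, for $k\ge0$,
\begin{equation*}
\int_{-Q}^QR(k-k')k'dk'\le rk+\int_{-Q-k}^{Q-k}xR(x)\,dx\le rk .
\end{equation*}
Iteration therefore yields
\begin{equation}
2k\le\varepsilon'(k)\le\frac{2k}{1-r},\qquad k\ge0 .
\label{slope}
\end{equation}
With Eq.~(\ref{nmol}) this gives $0\le n_{\rm mol}\le1$, as it must. Integrating from $|k|$ to $Q$ gives $Q^2-k^2\le-\varepsilon\le(Q^2-k^2)/(1-r)$, so that
\begin{equation}
W_0\le W\le\frac{W_0}{1-r},\quad W_0=\frac{4c^3}{\pi^3}(q\cosh q-\sinh q).
\end{equation}

Now take $\theta\ge Q$, the local-moment side, where the molecular level lies above the Fermi sea. Iterating Eq.~(\ref{X}) gives $1\le X(\theta)/\cosh(\pi\theta/c)\le1/(1-r)$. We arrive at
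\begin{align}
&(1-r)\,T_0\le T_K\le\frac{T_0}{1-r},\nonumber\\
&T_0=\frac{c^2}{\pi^2}\,\frac{q\cosh q-\sinh q}{\cosh\big(\pi\sqrt{E_r/c^2-1}\big)} .
\label{bound}
\end{align}
Thus $T_0$ equals $T_K$ within a factor of two for every $\gamma$, and it becomes exact as $\gamma\to\infty$.

A large $T_K$ would mean little if the impurity had simply turned into a molecule. To exclude this, we use Eq.~(\ref{gs}) and the evenness of $\varepsilon$ to write Eq.~(\ref{nmol}) at $T=h=0$ as
\begin{equation*}
n_{\rm mol}=\frac1{4\theta}\int_{-Q}^Q\big[R'(k+\theta)-R'(k-\theta)\big]\varepsilon(k)\,dk .
\end{equation*}
Equation~(\ref{kernels}) gives $|R''|\le3\zeta(3)/(2\pi c^3)$, and Eq.~(\ref{slope}) gives $\int_{-Q}^Q|\varepsilon|\le4Q^3/[3(1-r)]$. For every real $\theta$, therefore,
\begin{equation}
n_{\rm mol}\le\frac{\pi^2\zeta(3)}{(1-r)\gamma^3}.
\label{nbound}
\end{equation}

Consider the detuning $E_r=Q^2+c^2$, where $\theta=Q$. Equations~(\ref{rq}) and (\ref{bound}) give
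\begin{equation}
\frac{T_K}{E_F}\ge(1-r)\frac{4\gamma^2}{\pi^4}(q_0-\tanh q_0),\quad q_0=\frac{\pi^2}{\gamma+2\ln2}.
\end{equation}
In particular,
\begin{align}
\gamma=5:&\quad T_K>0.46\,E_F,\quad n_{\rm mol}<0.14,\nonumber\\
\gamma=10:&\quad T_K>0.59\,E_F,\quad n_{\rm mol}<0.014 .
\end{align}
An almost pure local moment is thus screened at a sizable fraction of the Fermi temperature. At this detuning $T_K$ is comparable to the spin bandwidth of the gas. Raising $\theta$ lowers $T_K$ continuously into the universal regime described above.

\textit{Limiting cases.} For $\gamma\ll1$ the resonance is narrow, with half-width $\Gamma=wQ$ at the Fermi surface. Then $T_0\simeq(\Gamma/2\pi)e^{-\pi(\theta-Q)/c}$. Close to $\theta=Q$ the exponent is $-\pi(\theta^2-Q^2)/\Gamma$, the familiar form for an Anderson impurity \cite{Hewson}.

For $\gamma\gg1$, in terms of the singlet scattering length $a=-w/E_r$, we have
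\begin{equation}
\frac{T_K}{E_F}\simeq\frac{4\pi^2}{3\gamma\cosh\big(\pi\sqrt{2/(c|a|)-1}\big)},\qquad c|a|\le2 .
\label{strong}
\end{equation}
This limit can be checked independently. To first order in $1/c$ the gas is a Heisenberg chain with exchange $J=4\pi^2n^3/(3c)$ \cite{chain}. For $E_r\gg E_F$, Eqs.~(\ref{IBC}) and (\ref{mol}) reduce to $\Psi=|a|\partial_1\Psi$ in the singlet. To first order this lowers the singlet energy by
\begin{equation*}
J'=|a|\frac2\pi\int_0^{\pi n}k^2dk=\frac{c|a|}2J .
\end{equation*}
Under Eq.~(\ref{match}) we have $J'=J/(1+\theta^2/c^2)$, which is the solvable chain of Ref.~\cite{FZ}. The width drops out of $J'$ at fixed $a$. To leading order in $1/\gamma$, Eq.~(\ref{strong}) therefore holds even when $w\ne2c$.

For ${}^{173}$Yb the $g$-$g$ scattering length is about $200$ Bohr radii \cite{Kitagawa}. With $a_\perp=70\,$nm and $m_g=m$, Eq.~(\ref{CIR}) gives $c\approx11\,\mu{\rm m}^{-1}$. The values $\gamma=5$ and $10$ then correspond to $n\approx2.2$ and $1.1\,\mu{\rm m}^{-1}$, or $E_F\approx17$ and $4\,$nK. These numbers are only indicative. For $b\approx50\,$nm the product $cb$ is about $0.5$, and we have not computed $w_0$. Locating the solvable line in a given apparatus requires a two-body calculation of the kind done in Ref.~\cite{ZZ}. The many-body formulas depend on that calculation only through $E_r$ and $w$.

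\section{Summary and Outlook}

We have carried the theory of the $1+0$ dimensional resonance from two-body scattering to the interacting gas. At the end of the tube, the axial trap controls both the detuning and the width. When the width matches the bulk repulsion, the resonance scatters like one extra fermion of fixed momentum, and its two-channel model has Bethe eigenstates for any particle number. Under the standard string hypothesis we obtained the impurity free energy and the exact Kondo temperature. The bounds show that $T_K$ reaches the order of $E_F$ while the local moment stays intact.

Our solution does not cover an impurity in the middle of an interacting tube, or an unmatched width at intermediate $\gamma$. For these cases it provides a benchmark and a starting point for perturbation theory. With more than two nuclear spin states a totally antisymmetric three-spin state exists, so the argument for $\Phi=0$ at the wall fails. Whether adding a trimer channel restores solvability is an open question.

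\end{document}
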